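\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[]{Sharp Wasserstein Inequalities for the\\ Green Energy on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Green energy, Wasserstein distance, sharp constant, stability.}
\subjclass[2020]{31C12, 49Q22, 53C21.}

\begin{abstract}
Let $M$ be a closed manifold of dimension $d\geq 2$ and volume $1$. Suppose that the Green energy of $x_1,\dots,x_n\in M$ exceeds the minimal energy by $n^2D$. We prove, for all $1\leq p\leq\infty$,
$$ W_p\Big(\frac1n\sum_{k=1}^n\delta_{x_k},dx\Big)\lesssim_M n^{-1/d}+D^{\theta(p)},\qquad \theta(p)=\min\Big\{\frac12,\frac{1+d/p}{d+2}\Big\},$$
and we show that this is the order of the worst case for every $n$, $p$ and $D\leq 1$. For $p=2$ and $p=\infty$ we find the best constant in the second term as $D\to0$. This sharpens an inequality of Steinerberger and settles his question about exponents $p>2$. One ingredient is the optimal form
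$$W_2(\mu,dx)\leq\sqrt{\frac{2d}{d+1}}\,\|\mu-dx\|_{\dot H^{-1}}$$
of Peyre's inequality under nonnegative Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction}
An old way to discretize a space is to let $n$ particles repel each other; see \cite{boro} for the history. On a manifold the canonical repulsion comes from the Laplacian. Throughout, $M$ is a smooth, compact, connected Riemannian manifold without boundary, of dimension $d\geq2$, scaled to have volume $1$. We write $dx$ for its volume measure and $|x-y|$ for its distance. The Green's function is defined by $-\Delta_yG(x,y)=\delta_x-1$ and $\int G(x,y)\,dy=0$. To $X=(x_1,\dots,x_n)\in M^n$ we attach
$$E(X)=\sum_{i\neq j}G(x_i,x_j)\qquad\mbox{and}\qquad \mu_X=\frac1n\sum_{i=1}^n\delta_{x_i}.$$
Beltr\'an, Corral and Criado del Rey \cite{carlos} proved that minimizers of $E$ equidistribute, and Criado del Rey \cite{criado} proved that they are well separated. Steinerberger \cite{stein} obtained a quantitative statement for arbitrary points:
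\begin{equation}\label{old}
W_2(\mu_X,dx)\lesssim_M\frac{|E(X)|^{1/2}}{n}+\begin{cases}n^{-1/d}&\mbox{if }d\geq3,\\ \sqrt{(\log n)/n}&\mbox{if }d=2.\end{cases}
\end{equation}
He asked whether the optimal rate $n^{-1/d}$ for minimizers persists in $W_{2+\varepsilon}$, and whether the logarithm is needed \cite[Problem 53]{open}. Gw\'o\'zd\'z \cite{gwozdz} recently showed that the logarithm cannot be dropped. Here we determine how far from $dx$ a configuration of given energy can be.

\section{Main Results}
\subsection{Main results.}
Recall that $W_p(\mu,\nu)$, $1\leq p\leq\infty$, is the infimum of the $L^p(\gamma)$ norm of $|x-y|$ over all couplings $\gamma$ of $\mu$ and $\nu$. Balls of radius $cn^{-1/d}$ around $n$ points cover at most half of $M$, so always $W_p(\mu_X,dx)\gtrsim n^{-1/d}$. All implicit constants, and all constants $C$, depend only on $M$. We measure the energy from its minimum $\mathcal E_n$ over $M^n$ and define the \emph{deficit}
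$$D(X)=\frac{E(X)-\mathcal E_n}{n^2}.$$

\begin{theorem}\label{t1}
Let $X\in M^n$ and $D=D(X)$. There is a coupling $\gamma$ of $\mu_X$ and $dx$ with
$$\int\big(|x-y|-Cn^{-1/d}\big)_+^2\,d\gamma\lesssim D\quad\mbox{and}\quad |x-y|\lesssim n^{-1/d}+D^{\frac1{d+2}}\ \mbox{ on }\supp\gamma.$$
Consequently, for all $1\leq p\leq\infty$,
$$W_p(\mu_X,dx)\lesssim n^{-1/d}+D^{\theta(p)},\qquad\theta(p)=\min\Big\{\frac12,\frac{1+d/p}{d+2}\Big\}.$$
Conversely, for every $n\geq2$, every $p$ and every $0\leq D\leq1$, some $X\in M^n$ has $D(X)\leq D$ and $W_p(\mu_X,dx)\gtrsim n^{-1/d}+D^{\theta(p)}$.
\end{theorem}

For $p\leq2$ the upper bound is essentially \eqref{old}, which follows from it and the known lower bounds for $\mathcal E_n$ recalled in \eqref{low}. The range $p>2$ is more delicate. For instance, the optimal rate in $W_\infty$ is guaranteed only when $E(X)-\mathcal E_n\lesssim n^{1-2/d}$, and the value of $\mathcal E_n$ is not known to anything like this precision.

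At the two ends of the range $2\leq p\leq\infty$ we also find the best constant. Let $\omega_d$ be the volume of the unit ball of $\mathbb R^d$.

\begin{theorem}\label{t2}
Let $X\in M^n$ and $D=D(X)$. Then
\begin{align*}
W_2(\mu_X,dx)&\leq Cn^{-1/d}+(1+o(1))\Big(\frac{2d}{d+1}\,D\Big)^{\frac12},\\
W_\infty(\mu_X,dx)&\leq Cn^{-1/d}+(1+o(1))\Big(\frac{d(d+2)}{\omega_d}\,D\Big)^{\frac1{d+2}},
\end{align*}
where $o(1)\to0$ as $D\to0$, uniformly in $n$ and $X$. If $\mathrm{Ric}\geq0$, the first $o(1)$ can be omitted. Both constants are optimal on every $M$: if $D\to0$ and $n\to\infty$ so that the second term is of larger order than the first, then it is asymptotically attained by configurations of deficit at most $D$.
\end{theorem}

The extremal configurations are minimizers in which one round hole has been opened. For $p\notin\{2,\infty\}$ we obtain the sharp order but not the sharp constant, and we make no claim about the constant in front of $n^{-1/d}$.

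\begin{corollary}
\begin{enumerate}
\item[(a)] Minimizers of $E$ satisfy $W_\infty(\mu_X,dx)\lesssim n^{-1/d}$.
\item[(b)] Inequality \eqref{old} is false with $W_p$ in place of $W_2$ for every $p>2$.
\item[(c)] If $d=2$, then
$$\sup_{E(X)=0}W_2(\mu_X,dx)^2=(1+o(1))\frac{\log n}{3\pi n}\qquad\mbox{as }n\to\infty,$$
and the same holds for the supremum over $E(X)\leq0$.
\end{enumerate}
\end{corollary}

So $W_2$ is the endpoint for the inequality \eqref{old}, while for minimizers the optimal rate holds for every $p$. Part (c) determines the size of the logarithmic term. For comparison, independent uniform points have mean energy $0$ and $\mathbb E\,W_2^2\sim(\log n)/(4\pi n)$, see \cite{ag}.

The first constant in Theorem \ref{t2} comes from an inequality for general measures. Write $\|\mu\|^2=\iint G\,d\mu\,d\mu$; for a probability measure this is $\|\mu-dx\|_{\dot H^{-1}}^2$. Let $\kappa\geq0$ be the least number with $\mathrm{Ric}\geq-(d-1)\kappa$.

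\begin{theorem}\label{t3}
Every probability measure $\mu$ on $M$ with $\|\mu\|<\infty$ satisfies
$$W_2(\mu,dx)^2\leq\frac{2d}{d+1}\Big(1+C\kappa\|\mu\|^{\frac2{d+2}}\Big)\|\mu\|^2.$$
The constant $2d/(d+1)$ cannot be lowered on any $M$.
\end{theorem}

\subsection{Related results.}
Bounds for $W_1$ by the Coulomb energy are due to Chafa\"i, Hardy and Ma\"ida \cite{ch} and, on manifolds, to Garc\'ia-Zelada \cite{garcia}. Marzo and Mas \cite{marzo} estimate the Sobolev discrepancy of Riesz minimizers on spheres. The proof of \eqref{old} rests on Peyre's inequality $W_2(\mu,dx)^2\leq4\|\mu\|^2$ \cite{peyre}, whose constant Theorem \ref{t3} improves.

For measures of finite energy the exponent $1/(d+2)$ is familiar. In Euclidean domains it results from combining \cite{peyre} with the $L^\infty$ estimate of Bouchitt\'e, Jimenez and Mahadevan \cite{bjm}. On the torus it belongs to the stability theory of Shu and Wang \cite{shu}. Applied to a smoothed minimizer, such bounds give only $W_\infty\lesssim n^{-2/(d(d+2))}$. Local equidistribution of Euclidean Coulomb minimizers is studied in \cite{prn}.

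We avoid this loss by splitting the electric field of $X$ into a bounded part and a part whose energy is at most $D$ (Lemma \ref{split}). That bounded fields correspond to bounded transport is a theorem of Sodin and Tsirelson \cite{sodin}. We smear charges by truncating $G$, as in \cite{ps,rou}. Our penalization is in the spirit of Ekeland's principle \cite{ekeland}, and the density bound it yields adapts the usual superharmonicity argument for separation \cite{criado,rou}. The proof of Theorem \ref{t3} is a shape optimization for the Kantorovich potential. It uses the decomposition of volume along transport rays \cite{fm,klartag}.

\subsection{An application: Smale's seventh problem.}
On $\mathbb S^2$ the Green energy is an affine function of the logarithmic energy. Smale \cite{smale} asks for an efficient construction of points with $E(X)-\mathcal E_n\lesssim\log n$. By Theorem \ref{t1}, all such points satisfy
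$$W_p(\mu_X,dx)\lesssim_p n^{-1/2}\quad(p<\infty),\qquad W_\infty(\mu_X,dx)\lesssim(\log n)^{1/4}n^{-1/2},$$
and the power $1/4$ is attained by some of them.

\section{Proofs}
\subsection{Preliminaries.}
Put $h=n^{-1/d}$. We may assume that the points are distinct and that $n$ exceeds a constant depending on $M$. Balls are closed unless stated otherwise, and $|A|$ denotes volume. We write $G\mu=\int G(\cdot,y)\,d\mu(y)$ and $\langle\mu,\nu\rangle=\int G\mu\,d\nu$, so that $\|\mu\|=\|\nabla G\mu\|_{L^2}$. For a probability measure with $\|\mu\|<\infty$ and a Lipschitz function $\psi$,
\begin{equation}\label{ibp}
\int\psi\,d\mu-\int\psi\,dx=\int\nabla\psi\cdot\nabla G\mu\,dx.
\end{equation}
If $A\neq\emptyset$ is closed and $\rho=\dist(\cdot,A)$, Laplacian comparison gives
\begin{equation}\label{lap}
\Delta\rho^2\leq2d+C\rho^2
\end{equation}
in the sense of distributions. Let $\chi\geq0$ be continuous and piecewise smooth. Testing \eqref{lap} with $\chi(\rho)\min(1,\rho/\varepsilon)$ and letting $\varepsilon\to0$, we get
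\begin{equation}\label{kneser}
-\int_{M\setminus A}\rho\,\chi'(\rho)\,dx\leq\int_{M\setminus A}(d+C\rho^2)\chi(\rho)\,dx.
\end{equation}

We use the standard estimates \cite[Chapter 4]{aubin}: $|\nabla_yG|\lesssim|x-y|^{1-d}$, and near the diagonal $G\asymp|x-y|^{2-d}$ if $d\geq3$, while $G=-\frac1{2\pi}\log|x-y|+O(1)$ if $d=2$. Set $\tau=h^{2-d}$ if $d\geq3$ and $\tau=-\frac1{2\pi}\log h$ if $d=2$. Define
$$T_x=\min\{G(x,\cdot),\tau\},\quad q_x=G(x,\cdot)-T_x\geq0,\quad b(x)=\int q_x,\quad k_x=dx-\Delta T_x.$$
The function $T_x$ is the minimum of two functions with Laplacian at most $1$. Hence $k_x$ is a probability measure. Both $k_x$ and $q_x$ are supported in $\{G(x,\cdot)\geq\tau\}$, which lies between $B(x,h/C_0)$ and $B(x,C_0h)$ for a constant $C_0$. Thus
$$|\nabla T_x|\lesssim h^{1-d},\qquad\|\nabla q_x\|_{L^1}\lesssim h,\qquad b(x)\lesssim h^2,$$
and
\begin{equation}\label{pot}
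Gk_x=T_x+b(x),\qquad G(\delta_x-k_x)=q_x-b(x),\qquad\|k_x\|^2=\tau+b(x).
\end{equation}
In particular $\langle k_x,k_y\rangle$ is continuous in $(x,y)$. Applying \eqref{ibp} to truncations of $q_x$ gives
\begin{equation}\label{short}
\int q_x\,dk_y\lesssim h^{2-d}\,\mathbf 1_{\{|x-y|\leq2C_0h\}}.
\end{equation}
For a probability measure $\sigma$ put $k_\sigma=\int k_y\,d\sigma(y)$, and abbreviate $k_X=k_{\mu_X}$. Then $W_\infty(\mu_X,k_X)\leq C_0h$.

\subsection{Proof of Theorem \ref{t1}.}
The first lemma bounds the change in energy when points are moved at random.

\begin{lemma}\label{move}
Let $0\leq a_i\leq1$, and let $m_i$ be a positive measure of mass $1-a_i$ and finite energy. Put
$$\nu_i=a_i\delta_{x_i}+m_i,\qquad\tilde\nu_i=a_ik_{x_i}+m_i,\qquad\tilde\nu=\frac1n\sum_i\tilde\nu_i.$$
If $Y$ consists of independent points with laws $\nu_1,\dots,\nu_n$, then
\begin{align*}
\frac{\mathbb E\,E(Y)-E(X)}{n^2}\leq\|\tilde\nu\|^2-\|k_X\|^2&+\frac Cn\sum_j\int\big(h^2+h|x_j-z|\big)\,dm_j(z)\\
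&+\frac2{n^2}\sum_{i,j}a_i\int q_{x_i}\,dm_j.
\end{align*}
\end{lemma}

\begin{proof}
For $i\neq j$, \eqref{pot} gives
\begin{equation}\label{pair}
\begin{split}
\langle\nu_i,\nu_j\rangle={}&\langle\tilde\nu_i,\tilde\nu_j\rangle-a_ib(x_i)-a_jb(x_j)+a_ia_j\Big(q_{x_i}(x_j)+\int q_{x_j}\,dk_{x_i}\Big)\\
&+a_i\int q_{x_i}\,dm_j+a_j\int q_{x_j}\,dm_i.
\end{split}
\end{equation}
The case $a_i=a_j=1$ is a formula for $G(x_i,x_j)$. Subtract it, discard the nonpositive term with the factor $a_ia_j-1$, and sum over $i\neq j$. Since $nh^d=1$, it remains only to bound the diagonal terms:
\begin{align*}
\|k_{x_j}\|^2-\|\tilde\nu_j\|^2&\leq2\langle k_{x_j},k_{x_j}-\tilde\nu_j\rangle\\
&=2\int(\tau-T_{x_j})\,dm_j\lesssim h^{1-d}\int|x_j-z|\,dm_j(z).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{split}
For every $X$ we can write $Gk_X=u+w$ with
$$\|\nabla u\|_{L^\infty}\lesssim h\qquad\mbox{and}\qquad\|\nabla w\|_{L^2}^2\leq D(X).$$
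\end{lemma}

\begin{proof}
For $\Lambda\geq1$ let $\varrho_\Lambda(x,y)=\Lambda h\sqrt{\Lambda^2h^2+|x-y|^2}$. This is a concave increasing function of $|x-y|^2$ with slope at most $1/2$. By \eqref{lap}, $\Delta_y\varrho_\Lambda\leq C_1$ with $C_1$ independent of $\Lambda$. Over probability measures $\sigma_1,\dots,\sigma_n$ we minimize
$$\mathcal F=\|k_\sigma\|^2+\frac2n\sum_i\int_{y\neq x_i}\varrho_\Lambda(x_i,y)\,d\sigma_i(y),\qquad\sigma=\frac1n\sum_i\sigma_i.$$
A minimizer exists by weak lower semicontinuity. Put $u=Gk_\sigma$ and $V(y)=\langle k_y,k_\sigma\rangle$. By the first variation, every $y\in\supp\sigma_i$ minimizes $V(z)+\mathbf 1_{z\neq x_i}\varrho_\Lambda(x_i,z)$. Since $\varrho_\Lambda(x_i,\cdot)$ is $\Lambda h$-Lipschitz, we obtain for all $z\in M$
\begin{align}
V(y)&\leq V(z)+\varrho_\Lambda(x_i,z)-\varrho_\Lambda(x_i,y)&&\mbox{if }y\in\supp\sigma_i\setminus\{x_i\},\label{el1}\\
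V(y)&\leq V(z)+\varrho_\Lambda(y,z)&&\mbox{if }y\in\supp\sigma.\label{el2}
\end{align}
Until $\Lambda$ is chosen in Step 2, no constant depends on it.

\emph{Step 1: a density bound.} Suppose that $V(y)\leq V+\phi$ on $M$, where $\phi$ is continuous and $\Delta\phi\leq C_1$. We claim that
\begin{equation}\label{dens}
\sigma(B(y,2C_0h))\lesssim h^{d-2}(h^2+\phi(y)).
\end{equation}
Define $\hat q_y,\hat b,\hat k_y$ like $q_y,b,k_y$, but at the scale $Lh$. For a large constant $L$ we have $\hat q_y\geq q_y$ everywhere and $\hat q_y-q_y\gtrsim h^{2-d}$ on $B(y,3C_0h)$. By \eqref{pot},
\begin{equation}\label{Vu}
V(z)=u(z)+b(z)-\int q_z\,dk_\sigma,\qquad\int u\,d\hat k_y=u(y)+\hat b(y)-\int\hat q_y\,dk_\sigma.
\end{equation}
Also $\int\phi\,d\hat k_y\leq\phi(y)+C_1\hat b(y)$. For smooth $\phi$ this follows from $-\Delta\hat q_y=\delta_y-\hat k_y$, and in general one regularizes $\phi$ by the heat flow. Now integrate $V(y)\leq V+\phi\leq u+Ch^2+\phi$ against $\hat k_y$. The result is
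$$\int(\hat q_y-q_y)\,dk_\sigma\leq Ch^2+\phi(y),$$
which implies \eqref{dens}.

\emph{Step 2: the bound for $w$.} Apply Lemma \ref{move} with $a_i=\sigma_i(\{x_i\})$ and $m_i=\int_{y\neq x_i}k_y\,d\sigma_i(y)$, so that $\tilde\nu=k_\sigma$. If $y\in\supp\sigma_j\setminus\{x_j\}$, then \eqref{el1} allows us to use \eqref{dens} with $\phi(y)=0$. Together with \eqref{short} this gives
$$\sum_ia_i\int q_{x_i}\,dk_y\lesssim h^{2-d}\,n\,\sigma(B(y,2C_0h))\lesssim h^{2-d}.$$
Since $\mathbb E\,E(Y)\geq\mathcal E_n$, we conclude that
$$\|k_X\|^2\leq D(X)+\|k_\sigma\|^2+\frac Cn\sum_j\int_{y\neq x_j}\big(h^2+h|x_j-y|\big)\,d\sigma_j(y).$$
Fix $\Lambda=\max(C,1)$. The inequality then implies $\mathcal F(\delta_{x_1},\dots,\delta_{x_n})\leq\min\mathcal F+D(X)$. On the segment from the minimizer to $(\delta_{x_1},\dots,\delta_{x_n})$, the functional is a quadratic polynomial with nonnegative initial slope and leading coefficient $\|k_X-k_\sigma\|^2$. Hence $w=G(k_X-k_\sigma)$ satisfies $\|\nabla w\|_{L^2}^2\leq D(X)$.

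\emph{Step 3: the bound for $u$.} By \eqref{el2} and \eqref{dens}, every ball of radius $O(h)$ has $\sigma$-measure $O(h^d)$. Thus $|V-u|\lesssim h^2$ by \eqref{short} and \eqref{Vu}. So \eqref{el2} shows that each $y\in\supp\sigma$ has the property
\begin{equation}\label{cone}
u(z)\geq u(y)-Ch(h+|y-z|)\qquad\mbox{for all }z\in M.
\end{equation}

At any point $y$, property \eqref{cone} implies $|\nabla u|\lesssim h$ on $B(y,C_0h)$. To see this, write $u=u_1+u_2$, where $u_1$ is the contribution of the part of $\sigma$ in $B(y,4C_0h)$. Then $|\nabla u_1|\lesssim h^dh^{1-d}=h$. On $B(y,3C_0h)$, the function $\Delta u_2$ is a constant in $[0,1]$ and $u_2-u_2(y)\geq-Ch^2$. Harnack's inequality gives $|u_2-u_2(y)|\lesssim h^2$ on $B(y,2C_0h)$. The interior gradient estimate then gives $|\nabla u_2|\lesssim h$ on $B(y,C_0h)$.

It follows that \eqref{cone} holds, with a larger constant $C_2$, at every $y\in\supp k_\sigma$. Fix $z$, and fix a constant $\Lambda'\geq\max(1,2C_1C_2)$. Outside $\supp k_\sigma$ we have $\Delta u=1$, so $u-(C_2/\Lambda')\varrho_{\Lambda'}(z,\cdot)$ is strictly subharmonic there. Its maximum is therefore attained on $\supp k_\sigma$, where it is at most $u(z)+C_2h^2$. This proves \eqref{cone} for all $y\in M$, and hence $|\nabla u|\lesssim h$ everywhere.
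\end{proof}

\begin{lemma}\label{transport}
Let $\mu$ be a probability measure with $G\mu=u+w$, where $\|\nabla u\|_{L^\infty}\leq\beta$ and $\|\nabla w\|_{L^2}^2\leq D$. There are a number $0\leq a\lesssim\beta$ and a coupling $\gamma$ of $dx$ and $\mu$ such that $\int(|x-y|-a)_+^2\,d\gamma\lesssim D$ and $|x-y|\leq a+CD^{1/(d+2)}$ on $\supp\gamma$.
\end{lemma}

\begin{proof}
Let $c(t)=\frac12(t-a)_+^2$, with $a$ to be chosen. Kantorovich duality \cite[Theorem 5.10]{villani} provides a coupling $\gamma$ and a continuous $f$ such that the Lipschitz function
$$g(y)=\min_x\big(f(x)+c(|x-y|)\big)$$
satisfies $g(y)-f(x)=c(|x-y|)$ on $\supp\gamma$. Note that $g\leq f$, and put $S=\int(f-g)\,dx$. By \eqref{ibp},
\begin{equation}\label{dual}
\int c(|x-y|)\,d\gamma+S=\int g\,d\mu-\int g\,dx\leq\beta\|\nabla g\|_{L^1}+\sqrt D\,\|\nabla g\|_{L^2}.
\end{equation}

Let $\ell(y)$ be the largest value of $(|x-y|-a)_+$ among the minimizers $x$ in the definition of $g(y)$. Then $|\nabla g|\leq\ell$ almost everywhere. Suppose $\ell(y)>0$, let $x$ realize it, and put $t=|x-y|$. For $z$ within distance $t/10$ of a midpoint of $x$ and $y$, we have $f(z)\geq g(y)-c(0.6t)$ and $g(z)\leq f(x)+c(0.6t)$. Hence
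$$f(z)-g(z)\geq c(t)-2c(0.6t)\geq\ell(y)^2/8.$$
Therefore $\ell(y)^{d+2}\lesssim S$. Moreover, $\ell$ is bounded by a constant times the Hardy--Littlewood maximal function of $\sqrt{f-g}$, so $\|\nabla g\|_{L^2}^2\lesssim S$.

Next, $g(y)=\min_{B(y,a)}\phi$, where $\phi(z)=\min_x(f(x)+\frac12|x-z|^2)\leq f(z)$. Thus $\{g\leq\lambda\}$ is the closed $a$-neighborhood of $A=\{\phi\leq\lambda\}$. In \eqref{kneser}, let $\chi$ decrease linearly from $1$ to $0$ on $[a,a+\varepsilon]$, and let $\varepsilon\to0$. This gives
$$a\operatorname{Per}\{g\leq\lambda\}\lesssim|\{g\leq\lambda<\phi\}|.$$
By the coarea formula, $a\|\nabla g\|_{L^1}\lesssim\int(\phi-g)\leq S$.

Now let $a$ be a large constant times $\beta$. The right side of \eqref{dual} is then at most $S/2+C\sqrt{DS}$. So $S\lesssim D$, $\int c\,d\gamma\lesssim D$ and $\ell\lesssim D^{1/(d+2)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
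Lemmas \ref{split} and \ref{transport} give a coupling of $dx$ and $k_X$. Gluing it to $\frac1n\sum_ik_{x_i}\otimes\delta_{x_i}$ yields the required $\gamma$. For $2\leq p<\infty$,
$$\int(|x-y|-Ch)_+^p\,d\gamma\leq C^pD^{1+\frac{p-2}{d+2}}=C^pD^{p\theta(p)},$$
and $W_p\leq W_2$ for $p\leq2$. This proves the upper bounds.

For the converse, let $X$ be a minimizer. Lemma \ref{split} gives $|\nabla Gk_X|\lesssim h$. Applying \eqref{ibp} to a cutoff function, we see that every ball of radius $h$ contains $O(1)$ points of $X$. Let $\Omega$ be a union of $N$ open balls of radius $r\in[h,r_0]$ with $3r$-separated centers, where $r_0$ is a small constant. Let $I$ be the set of $j$ for which $B(x_j,C_0h)$ meets $\overline\Omega$. Then $\#I\lesssim nNr^d$.

We use Lemma \ref{move} with $a_i=1$ for $i\notin I$. For $j\in I$ we take $a_j=0$, and $m_j$ is the balayage of $k_{x_j}$ out of $\Omega$: the mass in $\Omega$ is swept to $\partial\Omega$ by harmonic measure. The measure $m_j$ lives within distance $O(r)$ of $x_j$. For $i\notin I$ we have $\int q_{x_i}\,dm_j=\int q_{x_i}\,dk_{x_j}$. By \eqref{short}, the two error terms in Lemma \ref{move} are therefore $O(Nhr^{d+1})$.

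Up to a constant, $G\tilde\nu=H-\zeta$. Here $H$ is the harmonic replacement of $Gk_X$ in $\Omega$, and $\zeta\in H^1_0(\Omega)$ solves $-\Delta\zeta=1$ in $\Omega$. The gradients of $H$ and $\zeta$ are orthogonal, so $\|\tilde\nu\|^2\leq\|k_X\|^2+\int\zeta$. In a Euclidean ball $\zeta=(r^2-|x|^2)/(2d)$. Thus some configuration $Y$ with no point in $\Omega$ satisfies
\begin{equation}\label{hole}
D(Y)\leq N\,\frac{\omega_dr^{d+2}}{d(d+2)}\Big(1+o(1)+\frac{Ch}r\Big),\qquad W_p(\mu_Y,dx)\geq\|\dist(\cdot,M\setminus\Omega)\|_{L^p},
\end{equation}
where $o(1)$ is bounded and tends to $0$ with $r$.

For $p\geq2$ take $N=1$ and $r=cD^{1/(d+2)}$, with $c$ small. Then $D(Y)\leq D$ and $W_p\gtrsim r^{1+d/p}\gtrsim D^{\theta(p)}$. For $p\leq2$ take $r=cD^{1/2}$ and $N\asymp r^{-d}$. Then $D(Y)\leq D$ and $W_p\gtrsim r$. If the chosen $r$ is less than $h$, then $D^{\theta(p)}\lesssim h$, and the minimizer itself will do.
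\end{proof}

\subsection{Proof of Theorem \ref{t2}.}
Lemma \ref{split} gives $\|k_X\|\leq Ch+\sqrt D$. The bound for $W_2$ follows by applying Theorem \ref{t3}, which is proved in \S\ref{last}, to $k_X$.

For $W_\infty$, let $0<R<W_\infty(k_X,dx)$. By Strassen's theorem \cite{strassen} there is a closed set $A$ with $|A|>k_X(A_R)$, where $A_t$ denotes the closed $t$-neighborhood of $A$. In particular $|A|>0$ and $A_R\neq M$. Put
$$\rho=\dist(\cdot,A),\qquad\psi=\tfrac12(R^2-\rho^2)_+,\qquad S=\int_{M\setminus A}\psi\,dx=\int_0^Rt\,|A_t\setminus A|\,dt.$$
The choice of $A$ gives $\int\psi\,dx-\int\psi\,dk_X\geq S$. Using \eqref{kneser} with $\chi(t)=\frac12(R^2-t^2)_+$ and with $\chi(t)=(R-t)_+$, we get
$$\|\nabla\psi\|_{L^2}^2\leq(d+CR^2)S\qquad\mbox{and}\qquad\|\nabla\psi\|_{L^1}\lesssim S/R.$$
By \eqref{ibp} and Lemma \ref{split}, $S\leq ChS/R+\sqrt{(d+CR^2)DS}$. That is,
\begin{equation}\label{S}
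(1-Ch/R)_+^2\,S\leq(d+CR^2)D.
\end{equation}

Let $\mathcal I(v)=\mathcal I(1-v)$ be the isoperimetric profile of $M$. It is bounded below on compact subsets of $(0,1)$, and $\mathcal I(v)\sim d\omega_d^{1/d}v^{1-1/d}$ as $v\to0$ by a theorem of B\'erard and Meyer \cite{bm}. So the integral of $1/\mathcal I$ over any interval of length $v$ is at most $(1+o(1))(v/\omega_d)^{1/d}$ as $v\to0$. Since $\frac{d}{dt}|A_t|\geq\mathcal I(|A_t|)$ for almost every $t<R$, it follows that $|A_t\setminus A|\geq(1-o(1))\omega_dt^d$ as $t\to0$, uniformly in $A$. Thus $S\geq(1-o(1))\omega_dR^{d+2}/(d+2)$ as $R\to0$, and \eqref{S} yields
$$(R-Ch)_+^{d+2}\leq(1+o(1))\frac{d(d+2)}{\omega_d}D.$$
By Theorem \ref{t1}, either $R\lesssim h$ or $R\lesssim D^{1/(d+2)}$. In the first case there is nothing to prove, and in the second $R\to0$ as $D\to0$. This proves the bound for $W_\infty$.

For optimality, use \eqref{hole} with $N=1$, $r\to0$ and $h/r\to0$. It gives $W_\infty\geq r$ and
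$$W_2^2\geq(1-o(1))\frac{2\omega_dr^{d+2}}{(d+1)(d+2)}=(1-o(1))\frac{2d}{d+1}\cdot\frac{\omega_dr^{d+2}}{d(d+2)}.$$
In either regime of the theorem we can choose such an $r$ so that the bound for $D(Y)$ in \eqref{hole} is asymptotic to $D$ and at most $D$. \qed

\subsection{Proof of the Corollary.}
Part (a) is the case $D=0$ of Theorem \ref{t1}. Summing \eqref{pair} with all $a_i=1$ gives $E(X)\geq-n\tau-Cn^2h^2$. This recovers the bounds of Steinerberger \cite{stein} and Elkies \cite[Chapter VI]{lang} in the form
\begin{equation}\label{low}
\mathcal E_n\geq-Cn^{2-2/d}\quad(d\geq3),\qquad\mathcal E_n\geq-\frac{n\log n}{4\pi}-Cn\quad(d=2).
\end{equation}
Averaging over independent uniform points shows $\mathcal E_n\leq0$. So for fixed $D$ the examples in Theorem \ref{t1} have $|E|/n^2\leq D+o(1)$ as $n\to\infty$. If \eqref{old} held for $W_p$, we would obtain $D^{\theta(p)}\lesssim_p D^{1/2}$ for all $D\leq1$. This fails for $p>2$, which proves (b).

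Let $d=2$. By (a) we can write $dx=\frac1n\sum\nu_i$, where each probability measure $\nu_i$ is supported in a ball of radius $Ch$. Then
$$\mathcal E_n\leq\sum_{i\neq j}\langle\nu_i,\nu_j\rangle=-\sum_i\|\nu_i\|^2\leq-\frac{n\log n}{4\pi}+Cn.$$
Thus $E(X)\leq0$ is equivalent to $D(X)\leq D_n$, where $D_n\sim(\log n)/(4\pi n)$. By Theorem \ref{t2}, the supremum of $W_2^2$ under this condition is asymptotic to $\frac43D_n$. Finally, if $E(X)<0$, we can slide one point toward another until $E=0$. This changes $W_2$ by only $O(n^{-1/2})$. \qed

\subsection{Proof of Theorem \ref{t3}.}\label{last}
We begin with some facts about the distance $\rho$ to a compact set $K$, $\emptyset\neq K\neq M$. A \emph{ray} is a maximal unit speed geodesic $\gamma:[0,L]\to M$, $L>0$, with $\rho(\gamma(r))=r$. For $t>0$ let $\Sigma_t$ be the compact set of points $\xi=\gamma(t)$ on rays of length at least $2t$. We denote the ray through $\xi$ by $\gamma_\xi$. Its length $L(\xi)$ is upper semicontinuous in $\xi$. Write $\mathcal H$ for $(d-1)$-dimensional Hausdorff measure. The following facts are standard in $L^1$ optimal transport, see \cite{fm,klartag}.

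\begin{enumerate}
\item[(R1)] Almost every point of $M\setminus K$ is an interior point of a ray. An interior point of a ray is joined to $K$ by exactly one shortest geodesic.
\item[(R2)] $\Sigma_t$ is covered by finitely many $C^{1,1}$ hypersurfaces, with unit normal $\nabla\rho$ along $\Sigma_t$. Let $J_\xi(r)$ be the Jacobian of the Lipschitz map $\xi\mapsto\gamma_\xi(r)$. By the area formula, the volume on these rays is $J_\xi(r)\,dr\,d\mathcal H(\xi)$, and for compact $\Sigma'\subset\Sigma_t$,
$$\mathcal H\big(\{\gamma_\xi(0):\xi\in\Sigma'\}\big)\leq\int_{\Sigma'}J_\xi(0)\,d\mathcal H.$$
\item[(R3)] For $\mathcal H$-almost every $\xi$, the function $y=J_\xi^{1/(d-1)}$ is continuous on $[0,L(\xi)]$. In the interior it is positive and satisfies $y''\leq\kappa y$.
\end{enumerate}

We recall the reasons. The function $\rho$ is locally semiconcave off $K$, so it has a second order expansion almost everywhere, and a ray continues past such a point. This gives (R1). At $\gamma(r)$, the function $\rho$ is touched from above by $r-\varepsilon+|\cdot-\gamma(r-\varepsilon)|$ and from below by $r+\varepsilon-|\cdot-\gamma(r+\varepsilon)|$. Hence $\nabla\rho$ is Lipschitz on the points at distance at least $\varepsilon$ from both ends of their rays, and Whitney's extension theorem gives (R2). It also follows that $\xi\mapsto\gamma_\xi(r)$ has a Lipschitz inverse on $\{L\geq q\}$ whenever $0<r<q$. So $J_\xi>0$ on $(0,q)$ at almost every density point of $\{L\geq q\}$. Let $q$ run over the rationals. The Riccati inequality for Jacobi fields then gives (R3).

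The constant in Theorem \ref{t3} comes from the following inequality of Berwald type.

\begin{lemma}\label{oned}
Let $J=y^{d-1}$, where $y$ is continuous on $[0,\ell]$, and $y>0$ and $y''\leq\kappa y$ on $(0,\ell)$. Then
$$J(0)\int_0^\ell rJ\,dr\leq\frac d{d+1}\cosh^{d+2}(\sqrt\kappa\,\ell)\Big(\int_0^\ell J\,dr\Big)^2.$$
\end{lemma}

\begin{proof}
We may assume $J(0)>0$. Let first $\kappa=0$, and extend $y$ by zero. Choose $R$ so that $J_0=J(0)(1-r/R)_+^{d-1}$ has the same integral as $J$. By concavity, $R\geq\ell$, and $J-J_0$ is first nonnegative and then nonpositive. Hence
$$\int rJ\leq\int rJ_0=\frac{J(0)R^2}{d(d+1)},\qquad\mbox{while}\qquad\int J=\frac{J(0)R}d.$$
For $\kappa>0$ write $y=\cosh(\sqrt\kappa r)Y(s)$ with $s=\tanh(\sqrt\kappa r)/\sqrt\kappa$. Then $Y$ is concave, $J\,dr=\cosh^{d+1}(\sqrt\kappa r)Y^{d-1}ds$ and $r\leq s\cosh(\sqrt\kappa r)$. Apply the first case to $Y$.
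\end{proof}

Fix $\eta>0$ and
$$\alpha>\alpha_0=\frac d{d+1}\cosh^{d+2}\sqrt{2\kappa\eta}.$$
For an upper semicontinuous function $g:M\to[0,\eta]$ define
$$g^*(x)=\max_y\Big(g(y)-\frac{|x-y|^2}2\Big),\qquad\mathcal O(g)=\inf_{v\geq g}\int\Big(v+\frac{|\nabla v|^2}{4\alpha}\Big)dx,$$
where the infimum is over Lipschitz functions $v$.

\begin{lemma}\label{obstacle}
If $g$ takes finitely many values, then $\mathcal O(g)\leq\int g^*dx$.
\end{lemma}

\begin{proof}
\emph{Step 1: an extremal counterexample.} Fix $N$ and consider all functions $g=\max_{k\leq N}\lambda_k\mathbf 1_{K_k}$ with $\lambda_k\in[0,\eta]$ and $K_k$ compact and nonempty. With the Hausdorff metric on the sets $K_k$, the parameters form a compact space. On it $\int g^*$ is continuous. Also $\mathcal O(g)$ is upper semicontinuous, because $v\geq g$ implies $v+\varepsilon\geq g'$ for all nearby $g'$. So $\mathcal O(g)-\int g^*$ attains its maximum. Suppose that the maximum is positive, and let $g$ attain it. Then $g$ is not constant.

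Put $\lambda=\max g>0$, $K=\{g=\lambda\}\neq M$ and $\rho=\dist(\cdot,K)$. With $\lambda_0=0$, $K_0=M$ and $\rho_k=\dist(\cdot,K_k)$, we have
$$g^*=\max\{\lambda-\rho^2/2,\,f_0\},\qquad f_0=\max_{\lambda_k<\lambda}(\lambda_k-\rho_k^2/2).$$
The set $U=\{x\notin K:\lambda-\rho^2/2>f_0\}$ is open. It is nonempty, since it contains all points of $M\setminus K$ close to $K$. For $c>0$ the function $\sqrt{r^2-c}$ has slope greater than $1$, whereas $\rho_k$ is $1$-Lipschitz. Hence each ray meets $U$ in an initial segment, of some length $0<\ell\leq\sqrt{2\eta}$, and contains at most one point where $\lambda-\rho^2/2=f_0$. By (R1) and (R2), the set of such points has measure zero.

\emph{Step 2: lowering and widening the top level.} Let $s>0$ be small, and let $\psi$ be Lipschitz with $0\leq\psi\leq s$ and $\psi=s$ on $K$. Replace each pair $(\lambda_k,K_k)$ having $\lambda_k=\lambda$ by $(\lambda-s,\supp\psi)$, and call the new function $g_s$. In computing $\mathcal O(g_s)$ we may truncate and assume $v\leq\lambda-s$. Then $v$ is constant on $\supp\psi$, and $v+\psi\geq g$. By the maximality of $g$,
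\begin{equation}\label{var}
\int(g^*-g_s^*)\leq\mathcal O(g)-\mathcal O(g_s)\leq\int\psi+\frac1{4\alpha}\int|\nabla\psi|^2.
\end{equation}
We shall construct $\psi$ so that this fails.

\emph{Step 3: a slope for each ray.} Fix $\vartheta$ with $\sqrt{\alpha_0/\alpha}<\vartheta<1$, and let $\varepsilon>0$ be small. For compact $\Sigma'\subset\Sigma_t$ the set
$$Z(\Sigma')=\{\gamma_\xi(r):\xi\in\Sigma',\ t\leq r\leq L(\xi)-t\}$$
is compact. By (R1) we can fix $t$ with $|U\setminus Z(\Sigma_t)|<\varepsilon^2$. Let
$$m_0(\xi)=\int_0^{\ell(\xi)}J_\xi\,dr>0,\qquad m_1(\xi)=\int_0^{\ell(\xi)}rJ_\xi\,dr.$$
Lemma \ref{oned} gives $J_\xi(0)m_1\leq\alpha_0m_0^2$ for almost every $\xi$. For each such $\xi$ there is a rational $\beta>0$ with
\begin{equation}\label{slope}
\frac{m_1(\xi)}\beta+\frac{\beta J_\xi(0)}{4\alpha}\leq\vartheta\,m_0(\xi).
\end{equation}
Indeed, the infimum of the left side over $\beta>0$ is $\sqrt{J_\xi(0)m_1/\alpha}<\vartheta m_0$.

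Every $\xi_0\in\Sigma_t$ has a compact neighborhood $\mathcal N\subset\Sigma_t$ and an open coordinate cube $Q$ with the following properties. The cube contains $\gamma_\xi(0)$ for all $\xi\in\mathcal N$, it is disjoint from $Z(\mathcal N)$, and the metric in it is $\varepsilon$-close to the Euclidean one. Moreover, every shortest geodesic from a point of $Q$ to a point of $Z(\mathcal N)$ starts in a direction $\varepsilon$-close to the last coordinate vector $e_d=\gamma_{\xi_0}'(0)$. This last property follows from compactness and the uniqueness in (R1).

By inner regularity we now find finitely many disjoint compact sets $\Sigma^j\subset\Sigma_t$, $j\geq1$, and numbers $\beta_j>0$ such that each $\Sigma^j$ lies in one of these neighborhoods, \eqref{slope} holds on $\Sigma^j$ with $\beta=\beta_j$, and the sets $Z_j=Z(\Sigma^j)$ satisfy $|U\setminus\bigcup Z_j|<\varepsilon^2$. Define
$$\Psi_0(z)=\max_{x\in M}\big(\rho(x)^2-|x-z|^2\big),\qquad\Psi_j(z)=\max_{x\in Z_j}\big(\rho(x)-|x-z|\big),$$
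and
$$\psi=\Big(s-\max\big\{\varepsilon\Psi_0,\ \max_{j\geq1}\beta_j\Psi_j\big\}\Big)_+.$$
We have $\Psi_0\geq\rho^2$ everywhere, and on $K$ we have $\Psi_0=0$ and $\Psi_j\leq0$. So $\psi$ is admissible in Step 2, its support lies in $\{\rho^2\leq s/\varepsilon\}$, and
\begin{equation}\label{e1}
\lim_{s\to0}\frac1s\int\psi=|K|.
\end{equation}

\emph{Step 4: the left side of \eqref{var}.} For $x\notin K$ let $\beta(x)=\max\{\varepsilon\rho(x),\beta_j\}$ if $x\in Z_j$, and $\beta(x)=\varepsilon\rho(x)$ if $x$ lies in no $Z_j$. By construction, $\dist(x,\supp\psi)\geq\rho(x)-s/\beta(x)$. Hence, off $K$,
$$g_s^*\leq\max\{\lambda-\rho^2/2-s(1-\rho/\beta),\,f_0\}\leq g^*+s/\varepsilon.$$
On $K$ we have $g^*-g_s^*\geq s$. Where $\lambda-\rho^2/2<f_0$, we have $g_s^*=g^*$ for small $s$. Fatou's lemma and (R2) give
\begin{equation}\label{e2}
\begin{split}
\liminf_{s\to0}\frac1s\int(g^*-g_s^*)&\geq|K|+\int_U\Big(1-\frac\rho\beta\Big)\\
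&\geq|K|+|U|-\varepsilon-\sum_j\int_{\Sigma^j}\frac{m_1}{\beta_j}\,d\mathcal H.
\end{split}
\end{equation}

\emph{Step 5: the Dirichlet energy.} The gradient of a finite maximum agrees almost everywhere with that of a function attaining it. Therefore
$$\int|\nabla\psi|^2\leq\varepsilon^2\int_{\{\Psi_0<s/\varepsilon\}}|\nabla\Psi_0|^2+\sum_j\beta_j^2\,|P_j(s)|,$$
where $P_j(s)=\{0<\Psi_j<s/\beta_j\}\cap\{\rho^2\leq s/\varepsilon\}$. By \eqref{lap}, $\Delta\Psi_0\geq-C$. Testing this with $\min(\Psi_0,s/\varepsilon)$ shows that the first term is at most $C\varepsilon s$.

By the uniqueness in (R1), $K\cap\{\Psi_j\geq0\}$ is the compact set $F_j=\{\gamma_\xi(0):\xi\in\Sigma^j\}$. So for small $s$, the set $P_j(s)$ lies in any prescribed neighborhood of $F_j$, and in particular in the cube $Q$ attached to $\Sigma^j$. At almost every point of $Q$, the vector $\nabla\Psi_j$ is the initial direction of a shortest geodesic to a point of $Z_j$. Thus $\partial_d\Psi_j\geq1-C\varepsilon$ in $Q$. Each line parallel to $e_d$ therefore meets $P_j(s)$ in a set of length at most $(1+C\varepsilon)s/\beta_j$. The projection of $F_j$ along $e_d$ is compact and has measure at most $(1+C\varepsilon)\mathcal H(F_j)$. By Fubini's theorem and (R2),
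\begin{equation}\label{e3}
\limsup_{s\to0}\frac1s\int|\nabla\psi|^2\leq C\varepsilon+(1+C\varepsilon)\sum_j\int_{\Sigma^j}\beta_jJ_\xi(0)\,d\mathcal H.
\end{equation}

Insert \eqref{e1}, \eqref{e2} and \eqref{e3} into \eqref{var}, and use \eqref{slope}. We obtain
$$|U|\leq C\varepsilon+(1+C\varepsilon)\,\vartheta\sum_j\int_{\Sigma^j}m_0\,d\mathcal H\leq C\varepsilon+(1+C\varepsilon)\,\vartheta\,|U|.$$
Since $|U|>0$ and $\vartheta<1$, this is false for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We may assume $\mu\neq dx$. Take $f,g$ from the proof of Lemma \ref{transport} with $u=0$, $a=0$ and $D=\|\mu\|^2$, normalized by $\min g=0$. That proof shows $|\nabla g|\lesssim\min\{1,\|\mu\|^{2/(d+2)}\}$, so the same bound holds for $\eta=\max g$. Since $g^*\leq f$,
$$\tfrac12W_2(\mu,dx)^2\leq\int g\,d\mu-\int g^*dx.$$
The function $g_\varepsilon=\varepsilon\lfloor g/\varepsilon\rfloor$ is upper semicontinuous and takes finitely many values in $[0,\eta]$. For Lipschitz $v\geq g_\varepsilon$, \eqref{ibp} gives
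$$\int g\,d\mu-\varepsilon\leq\int v\,d\mu\leq\int\Big(v+\frac{|\nabla v|^2}{4\alpha}\Big)dx+\alpha\|\mu\|^2.$$
Take the infimum over $v$, and use Lemma \ref{obstacle} together with $g_\varepsilon^*\leq g^*$. Letting $\varepsilon\to0$ and $\alpha\to\alpha_0$, we get
$$W_2(\mu,dx)^2\leq2\alpha_0\|\mu\|^2\leq\frac{2d}{d+1}(1+C\kappa\eta)\|\mu\|^2.$$

For sharpness, let $\mu$ be the balayage of $dx$ out of a ball of radius $r\to0$. As in \eqref{hole}, $\|\mu\|^2=\int\zeta\sim\omega_dr^{d+2}/(d(d+2))$, while $W_2(\mu,dx)^2\geq(1-o(1))\,2\omega_dr^{d+2}/((d+1)(d+2))$.
\end{proof}

\end{document}
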